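\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\clos}{\operatorname{cl}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ct}{^{\mathrm{T}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Optimal Non-Universality Bounds for Doubly Stochastic Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
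Zhan proved that the entries generated by finitely many $n\times n$ doubly stochastic matrices leave a gap in every interval. We determine the worst-case size of these gaps in every dimension. For $n\geq5$, every interval of length $2^{-t}$ contains a gap of length $1/(2\uparrow^{n-3}O(t))$, and this is optimal up to the constant in $O(t)$. We also show that the largest Cantor--Bendixson rank of the closure of the entries is $\omega^{n-2}$. As a consequence, circuits of reversible gates and coin flips need $\log_2\alpha(1/\varepsilon)\pm O(1)$ bits to approximate all probabilities in a fixed closed subinterval of $(0,1)$ within $\varepsilon$, where $\alpha$ is the inverse Ackermann function.

The proof is an induction on the number of singular values smaller than one, and it applies to any finite set of Euclidean contractions. It shows that such a set generates nowhere dense entries if and only if every eigenvalue of modulus one of every product is a root of unity.
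\end{abstract}

\section{Introduction}

A finite set of gates is universal for a model of computation if its circuits approximate every operation that the model allows. Such sets exist for unitary matrices and for stochastic matrices. For doubly stochastic matrices, which describe random mixtures of reversible operations, Zhan \cite{Zha20} showed that universality fails even for a single entry. Let $\cD_n$ be the set of $n\times n$ doubly stochastic matrices, and let $\Ent(\cM)$ be the set of all entries of all products of matrices from $\cM$. Zhan's theorem says that $\Ent(\cM)$ is nowhere dense for every finite $\cM\subset\cD_n$. Its proof shows that the closure of $\Ent(\cM)$ is countable.

Call an open interval disjoint from $\Ent(\cM)$ a \textit{gap}. Every interval thus contains a gap, and the length of that gap is the precision at which approximation fails. The argument in \cite{Zha20} uses compactness and transfinite induction, and gives no bound on this length. We show that the optimal bound climbs one level of the Ackermann hierarchy with each dimension. In Knuth's up-arrow notation, let
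\[F_3(t)=t^t,\qquad F_4(t)=2^{t^t},\qquad F_n(t)=2\uparrow^{n-3}t\quad(n\geq5).\]
For instance, $F_5(t)$ is a tower of $t$ twos. Throughout, $t$ and $C$ are positive integers.

\begin{theorem}\label{theorem:main}
Let $n\geq3$.
\begin{enumerate}
\item For every finite $\cM\subset\cD_n$ there is $C$ such that the following holds for all $t$. The set $\Ent(\cM)$ is covered by at most $F_n(Ct)$ intervals of total length at most $2^{-t}$, and every interval of length $2^{-t}$ contains a gap of length at least $1/F_n(Ct)$.
\item There are a set $\cM\subset\cD_n$ of four rational matrices and a constant $C$ such that for all $t$, every gap in $[\frac1n,\frac1n+2^{-Ct}]$ has length at most $1/F_n(t)$.
\end{enumerate}
\end{theorem}

In the commutative case $n=2$ the worst-case gap length is $2^{-t}t^{-\Theta(1)}$; see the end of Section~\ref{section:lower}. The countability of the closure also has a sharp form.

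\begin{theorem}\label{theorem:rank}
For every $n\geq2$, the maximum Cantor--Bendixson rank of $\clos\Ent(\cM)$ over finite $\cM\subset\cD_n$ is $\omega^{n-2}$.
\end{theorem}

These statements, like Zhan's, fix the dimension. A circuit, however, may use more ancillas when more precision is wanted. What happens then depends on whether the ancillas must be restored.

A \textit{gate} is a doubly stochastic matrix indexed by $\{0,1\}^b$ for some $b$. An $m$-bit \textit{circuit} is a product of gates, each applied to a tuple of distinct bits. A circuit $W$ computes $V\in\cD_{2^\ell}$ \textit{cleanly} if it maps $X=\{0,1\}^\ell0^{m-\ell}$ into $X$ with probability one, and $V$ is the submatrix of $W$ on $X$. The \textit{acceptance probability} of a circuit is the probability that its first output bit is $1$ on input $0^m$; here the other output bits are discarded.

\begin{theorem}\label{theorem:circuit}
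Let $G$ be a finite set of gates, and consider circuits over $G$.
\begin{enumerate}
\item For each $\ell$, the matrices on $\ell$ bits that are computed cleanly, with any number of ancillas, all lie in one finitely generated subsemigroup of $\cD_{2^\ell}$. In particular, their entries are nowhere dense.
\item Fix $0<u<v<1$. Let $m(\varepsilon)$ be the least $m$ such that every number in $[u,v]$ is within $\varepsilon$ of the acceptance probability of an $m$-bit circuit. Then $m(\varepsilon)\geq\log_2\alpha(1/\varepsilon)-O(1)$. If $G$ contains NOT, CNOT, Toffoli and any gate that is not a permutation, then also $m(\varepsilon)\leq\log_2\alpha(1/\varepsilon)+O(1)$.
\end{enumerate}
\end{theorem}

Finally, we identify the property that separates doubly stochastic matrices from unitary ones. A \textit{contraction} is a real square matrix of Euclidean operator norm at most one.

\begin{theorem}\label{theorem:dichotomy}
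Let $\cM$ be a finite set of $n\times n$ contractions, $n\geq2$. If every eigenvalue of modulus one of every product from $\cM$ is a root of unity, then $\clos\Ent(\cM)$ is countable, and Theorem~\ref{theorem:main}(1) holds for $\cM$ with $F_{n+1}$ in place of $F_n$. Otherwise $\Ent(\cM)$ is dense in some interval.
\end{theorem}

\subsection{Proof Overview}

The \textit{defect} of a contraction is the number of its singular values below one. Rounding those singular values to zero gives its \textit{isometric part}. For a doubly stochastic matrix the defect is at most $n-1$, and there are only finitely many possible isometric parts. Our starting point is that a product of defect $k$ is either within $2^{-s}$ of its isometric part, or splits into $O(s)$ factors, each a generator or a product of smaller defect.

We use this to cover all products by balls whose radii have a small sum. The induction has to treat $m$ factors of defect $k$ at once. Choose rapidly increasing thresholds $s_0<\dots<s_{m+1}$. For some $i$, no factor has distance between $2^{-s_{i+1}}$ and $2^{-s_i}$ from its isometric part. We split the far factors and round the near ones. The result is a product of $O(ms_i)$ simpler factors, and such products are covered by induction. The rounding error is harmless if $2^{s_{i+1}}$ is much larger than the number of balls in that cover. Thus the bound for defect $k$ is roughly the $m$-th iterate of the bound for defect $k-1$.

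This iteration cannot be avoided. Let $J_k$ average the first $k$ coordinates, and let $X_k$ be the set of $x\in[0,1]$ for which $xJ_{k-1}+(1-x)J_k$ is a limit of products. For suitable generators, $X_{k+1}$ contains all numbers
\[\prod_{i=1}^r\bigl(a+(1-a)x_i\bigr),\qquad a=k^{-2},\quad x_i\in X_k.\]
To approximate a number of size about $a^r$, we choose the $x_i$ greedily, each correcting the error left by the earlier ones. So the precision of $X_{k+1}$ is at least the $r$-th iterate of the precision of $X_k$.

Section~\ref{section:con} develops the factorization, Section~\ref{section:cover} builds the covers, and Section~\ref{section:ds} treats doubly stochastic matrices and circuits.

\subsection{Related Work}

The closest work is \cite{Zha20}. We take from it the role of averaging matrices as limits, and the device of isolating an entry by multiplying on both sides by an averaging. We use none of its theorems, and we know of no earlier quantitative form of its main result.

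Norm-preserving subspaces of matrix products appear in Lagarias and Wang \cite{LW95}. G\"unt\"urk and Thao \cite{GT19} cut products of relaxed projections into simpler segments separated by uniform contractions, in order to bound the displacements along a trajectory. Factorizations by rank are used for finite matrix semigroups in \cite{BHK20}. Section~\ref{section:con} adapts these ideas. The search for an empty range of scales is familiar from the strong regularity lemma \cite{AFKS00}. The fusible numbers \cite{ENX22} are another countable set of reals with transfinite structure and extremely small gaps. The last assertion of Theorem~\ref{theorem:dichotomy} is a standard compact group argument, of the kind used for quantum automata in \cite{BJKP05}.

\section{Preliminaries}

We write $|x|$ for the Euclidean norm, $\|W\|$ for the operator norm, and $x[i]$, $W[i,j]$ for entries. Logarithms are in base $2$. We identify the symmetric group $S_n$ with the permutation matrices. For a set $\cM$ of matrices, $\gen{\cM}$ is the semigroup it generates, including the identity $I$, and $\cM^m$ is the set of products of $m$ of its elements. For contractions, telescoping gives
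\begin{equation}\label{eq:telescope}
\|V_1\cdots V_m-W_1\cdots W_m\|\leq\sum_{i=1}^m\|V_i-W_i\|.
\end{equation}

We need three results from the literature.

\begin{theorem}[\cite{MZ75}]\label{theorem:mz}
A finitely generated semigroup of matrices over a field is finite if each of its elements has only finitely many distinct powers.
\end{theorem}

\begin{theorem}[\cite{Tij74}]\label{theorem:tij}
Let $N_1<N_2<\cdots$ be the positive integers with no prime factor other than $2$ and $3$. There is $c>0$ such that $N_{i+1}-N_i\leq N_i/(\log N_i)^c$ for all large $i$.
\end{theorem}

\begin{theorem}[\cite{SPMH03}]\label{theorem:even}
Every even permutation of $\{0,1\}^m$ is computed by an $m$-bit circuit of NOT, CNOT and Toffoli gates.
\end{theorem}

\subsection*{The Ackermann Hierarchy}

Let $f^{\circ r}$ be the $r$-th iterate of $f$. On positive integers define $A_0(x)=2x$ and $A_{j+1}(x)=A_j^{\circ x}(1)$, so that $A_j(x)=2\uparrow^jx$. This is nondecreasing in both $j$ and $x$. For $j\geq1$ we have
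\[A_j(x)\geq2^x,\qquad A_j(2)=4,\qquad A_j(x+1)=A_{j-1}(A_j(x))\geq2A_j(x).\]
The \textit{inverse Ackermann function} is $\alpha(x)=\min\{j\geq1:A_j(3)\geq x\}$.

\subsection*{Cantor--Bendixson Rank}

For a compact metric space $Y$, let $Y^{(0)}=Y$, let $Y^{(\xi+1)}$ be the set of non-isolated points of $Y^{(\xi)}$, and take intersections at limit ordinals. If $Y$ is countable and nonempty, its \textit{rank} is the largest ordinal $\xi$ with $Y^{(\xi)}\neq\varnothing$.

We use the following standard facts. Membership in $Y^{(\xi)}$ depends only on a neighborhood of the point. A continuous injection $Y\to Z$ maps $Y^{(\xi)}$ into $Z^{(\xi)}$. Continuous images and finite unions of countable compact metric spaces do not increase the maximum rank. The rank of a Cartesian product is the natural sum of the ranks \cite{Tel68}, so a product of $m$ spaces of rank at most $\omega^j$ has rank at most $\omega^j\cdot m$.

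\section{Semigroups of Contractions}\label{section:con}

\begin{definition}
For a contraction $W$, let
\[E(W)=\{x:|Wx|=|x|\}=\ker(I-W\ct W).\]
The \textit{defect} $\delta(W)$ is the codimension of $E(W)$. The \textit{isometric part} $\widehat W$ equals $W$ on $E(W)$ and vanishes on $E(W)^\perp$. We set
\[\sigma(W)=\|W-\widehat W\|<1,\qquad\gamma(W)=1-\sigma(W)^2.\]
The \textit{skeleton} of a set $\cM$ of contractions is $\cU=\{\widehat W:W\in\gen{\cM}\}$.
\end{definition}

By the singular value decomposition, $W$ maps $E(W)^\perp$ into $(WE(W))^\perp$ with norm $\sigma(W)$. Hence $\gamma(W)$ is the largest number in $(0,1]$ such that for all $x$,
\begin{equation}\label{eq:loss}
|x|^2-|Wx|^2\geq\gamma(W)\dist(x,E(W))^2.
\end{equation}

\begin{lemma}\label{lemma:product}
Let $V$ and $W$ be contractions.
\begin{enumerate}
\item $\delta(VW)\geq\max\{\delta(V),\delta(W)\}$. Moreover $E(VW)=E(\widehat V\widehat W)$, and $VW$ has the same isometric part as $\widehat V\widehat W$.
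\item If $\delta(VW)=\delta(W)$, then $\sigma(VW)\leq\sigma(W)$. If $\delta(VW)=\delta(W)=\delta(V)$, then $WE(W)=E(V)$ and $\sigma(VW)\leq\sigma(V)\sigma(W)$.
\item $\gamma(VW)\geq\frac13\gamma(\widehat V\widehat W)\min\{\gamma(V),\gamma(W)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $E(VW)=\{x\in E(W):Wx\in E(V)\}$, which gives (1). If $\delta(VW)=\delta(W)$, then $E(VW)=E(W)$, so $\sigma(VW)$ is the norm of $VW$ on $E(W)^\perp$. If $\delta(V)$ has the same value, the inclusion $WE(W)\subseteq E(V)$ is an equality, so $W$ maps $E(W)^\perp$ into $E(V)^\perp$. This gives (2).

For (3), fix $x$ and let $u=\dist(x,E(W))$ and $v=\dist(Wx,E(V))$. Applying \eqref{eq:loss} twice,
\[|x|^2-|VWx|^2\geq\min\{\gamma(V),\gamma(W)\}\,(u^2+v^2).\]
Since $|Wx-\widehat Wx|\leq u$, we also have
\begin{align*}
\gamma(\widehat V\widehat W)\dist(x,E(VW))^2&\leq|x|^2-|\widehat V\widehat Wx|^2=u^2+\dist(\widehat Wx,E(V))^2\\
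&\leq u^2+(u+v)^2\leq3(u^2+v^2).\qedhere
\end{align*}
\end{proof}

Fix a finite set $\cM$ of contractions. For $k\geq1$, a \textit{$k$-block} is a matrix of defect $k$ of the form $MW$, where $M\in\cM$, $W\in\gen{\cM}$ and $\delta(W)<k$.

\begin{lemma}\label{lemma:block}
Every $W\in\gen{\cM}$ of defect $k\geq1$ can be written as $RB_r\cdots B_1$, where $r\geq1$, the $B_i$ are $k$-blocks, and $R\in\gen{\cM}$ has defect less than $k$. Moreover, $B_iE(B_i)=E(B_{i+1})$ for $i<r$, and $\sigma(W)\leq\prod_i\sigma(B_i)$.
\end{lemma}
\begin{proof}
Write $W$ as a word in $\cM$. Every contiguous subword has defect at most $k$ by Lemma~\ref{lemma:product}(1). Read the word from the right, and end the current block as soon as its defect reaches $k$. Let $R$ be the remainder. Every contiguous subword containing a block has defect exactly $k$, so Lemma~\ref{lemma:product}(2) gives the last two claims.
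\end{proof}

\begin{proposition}\label{prop:skeleton}
If every eigenvalue of modulus one of every element of $\gen{\cM}$ is a root of unity, then the skeleton of $\cM$ is finite.
\end{proposition}
\begin{proof}
We show by induction on $k$ that the products of defect $k$ have finitely many isometric parts. For $k=0$ these are the products of the orthogonal generators. Each has finite order, so Theorem~\ref{theorem:mz} applies.

Let $k\geq1$. By induction and Lemma~\ref{lemma:product}(1), the $k$-blocks $B$ have finitely many isometric parts. Form the external direct sum of the finitely many distinct subspaces that occur as $E(B)$ or $BE(B)$. On this sum, let $\widetilde B$ act as $B$ from the summand $E(B)$ to the summand $BE(B)$, and as zero on the other summands. There are finitely many such operators.

A nonzero product $\widetilde B_r\cdots\widetilde B_1$ maps one summand $E$ isometrically onto a summand $E'$, agrees with $B_r\cdots B_1$ on $E$, and kills the other summands. If $E\neq E'$, its square is zero. If $E=E'$, it acts on $E$ as an orthogonal map whose eigenvalues are roots of unity. By Theorem~\ref{theorem:mz} there are only finitely many of these products. In Lemma~\ref{lemma:block}, $\widetilde B_r\cdots\widetilde B_1$ determines the isometric part of $B_r\cdots B_1$, and together with $\widehat R$ it determines $\widehat W$.
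\end{proof}

\begin{example}
Any finite set of orthogonal projections satisfies the hypothesis, since a product of them fixes every vector whose norm it preserves. So does any finite set of stochastic matrices with a common positive stationary distribution $\pi$, after a diagonal change of basis. Such matrices contract the norm $(\sum_ix[i]^2/\pi[i])^{1/2}$ by Jensen's inequality, and the eigenvalue condition follows from the Perron--Frobenius theorem.
\end{example}

Suppose now that the skeleton $\cU$ is finite, and that all elements of $\gen{\cM}$ have defect at most $d$, where $d\geq1$. Define
\begin{equation}\label{eq:constants}
\eta=\min_{W\in\cM\cup\,\cU^2}\gamma(W),\qquad\gamma_0=(\eta/3)^{d+1},\qquad K=\max\{16,\ 3|\cM|+3|\cU|,\ \lceil5/\gamma_0\rceil\},
\end{equation}
and
\[\cT_k=\cM\cup\cU\cup\{W\in\gen{\cM}:\delta(W)\leq k\}.\]
Each $\cT_k$ contains $I$, and $\cT_0=\cM\cup\cU$ is finite.

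\begin{lemma}\label{lemma:split}
Let $W\in\gen{\cM}$ have defect $k\geq1$. Then $\sigma(W)\leq2^{-\gamma_0/2}$. If $\sigma(W)>2^{-s}$ for a positive integer $s$, then $W\in\cT_{k-1}^{Ks}$.
\end{lemma}
\begin{proof}
We claim that $\gamma\geq\eta(\eta/3)^k$ on products of defect at most $k$. For $k=0$ we have $\gamma=1$. If the claim holds for $k-1$, then Lemma~\ref{lemma:product}(3) proves it for $k$-blocks, and Lemma~\ref{lemma:block} extends it to all products of defect $k$. Thus $\sigma\leq\sqrt{1-\gamma_0}\leq2^{-\gamma_0/2}$ on $\gen{\cM}$.

If $\sigma(W)>2^{-s}$, the factorization in Lemma~\ref{lemma:block} must therefore have $r<2s/\gamma_0$. It expresses $W$ as a product of $2r+1\leq Ks$ elements of $\cT_{k-1}$.
\end{proof}

\section{Covers and Limits of Semigroups with Finite Skeletons}\label{section:cover}

We keep the assumptions and notation of \eqref{eq:constants}. The \textit{total radius} of a finite family of closed balls is the sum of their radii. Define functions $f_k$ on positive integers by $f_1(m)=4Km\lceil\log(Km)\rceil$ and
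\begin{equation}\label{eq:recursion}
f_{k+1}(m)=x_{m+1},\quad\text{where}\quad x_0=Km,\quad x_{i+1}=2Km\,f_k(x_i).
\end{equation}
By induction $f_k(m)\geq m$, so the sequence $(x_i)$ is increasing.

\begin{lemma}\label{lemma:base}
For every positive integer $s$, the set $\cT_1$ is covered by at most $(Ks)^K$ balls of radius $2^{-s}$ centered in $\cT_1$.
\end{lemma}
\begin{proof}
As centers take $\cM$, $\cU$, and all $W\in\gen{\cM}$ with $\delta(W)=1$ and $\sigma(W)>2^{-s}$. For such a $W$, the matrix $W-\widehat W$ vanishes on $E(W)$ and maps the line $\ker\widehat W$ into the line $(\operatorname{im}\widehat W)^\perp$. So it is determined up to sign by $\widehat W$ and $\sigma(W)$.

All generators in a word for $W$ have defect at most one. Hence $\sigma(W)=|\det W|$ is the product of $\sigma(M)$ over the letters $M$ of defect one. By Lemma~\ref{lemma:split} there are fewer than $2s/\gamma_0$ such letters, which leaves at most $(Ks)^{|\cM|}$ values for $\sigma(W)$. The number of centers is at most $|\cM|+|\cU|+2|\cU|(Ks)^{|\cM|}\leq(Ks)^K$.
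\end{proof}

\begin{lemma}\label{lemma:cover}
For all $k,m\geq1$, the set $\cT_k^m$ is covered by at most $2^{f_k(m)}$ balls of total radius at most $2^{-m}$.
\end{lemma}
\begin{proof}
For $k=1$, put $y=Km\geq16$ and apply Lemma~\ref{lemma:base} with $s=y^3$. By \eqref{eq:telescope}, $\cT_1^m$ is covered by at most $(Ks)^{Km}\leq y^{4y}\leq2^{f_1(m)}$ balls of radius $m2^{-s}$. The total radius is at most $2^{-m}$, because $4y\log y+2m\leq y^3$.

Assume the lemma for $k$. Take $x_i$ from \eqref{eq:recursion} and put $s_i=x_i/(Km)$, so that $s_0=1$ and $s_{i+1}=2f_k(x_i)$. For each $i\in\{0,\ldots,m\}$, take the cover of $\cT_k^{x_i}$ given by induction, and add $m2^{-s_{i+1}}$ to every radius. We claim that these $m+1$ families together cover $\cT_{k+1}^m$.

Let $W_1,\ldots,W_m\in\cT_{k+1}$. One of the $m+1$ disjoint intervals $(2^{-s_{i+1}},2^{-s_i}]$ contains none of the numbers $\sigma(W_j)$. Fix this $i$. Each factor $W_j\notin\cT_k$ is an element of $\gen{\cM}$ of defect $k+1$, and falls into one of two cases:
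\begin{itemize}
\item If $\sigma(W_j)>2^{-s_i}$, then $W_j\in\cT_k^{Ks_i}$ by Lemma~\ref{lemma:split}.
\item If $\sigma(W_j)\leq2^{-s_{i+1}}$, then we replace $W_j$ by $\widehat W_j\in\cU\subseteq\cT_k$.
\end{itemize}
The new product lies in $\cT_k^{x_i}$, and by \eqref{eq:telescope} it is within $m2^{-s_{i+1}}$ of $W_1\cdots W_m$. This proves the claim.

The $i$-th family has total radius at most
\[2^{-x_i}+2^{f_k(x_i)}\cdot m2^{-2f_k(x_i)}\leq(m+1)2^{-Km}.\]
The sum over $i$ is at most $(m+1)^22^{-Km}\leq2^{-m}$. The number of balls is at most $(m+1)2^{f_k(x_m)}\leq2^{x_{m+1}}$.
\end{proof}

\begin{lemma}\label{lemma:growth}
We have $f_2(m)\leq(Km)^{6(m+2)}$. For $k\geq3$ and $m\geq K$ we have $f_k(m)\leq A_{k-1}(3m+2)$.
\end{lemma}
\begin{proof}
Let $y=Km$. The recursion for $f_2$ reads $x_{i+1}=8K^2m\lceil\log(Kx_i)\rceil x_i$, where $8K^2m\leq y^3$. If $i\leq m$ and $x_i\leq y^{6(i+1)}$, then $\lceil\log(Kx_i)\rceil\leq(6m+7)y\leq y^3$, so $x_{i+1}\leq y^{6(i+2)}$. This proves the first bound. It also gives the case $k=2$ of
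\begin{equation}\label{eq:hyp}
2xf_k(x)\leq A_{k-1}^{\circ2}(x)\qquad\text{for all }x\geq K,
\end{equation}
since $x^{12x+26}\leq2^{2^x}$ for $x\geq16$.

Assume \eqref{eq:hyp} for some $k\geq2$, and let $m\geq K$. In \eqref{eq:recursion} we have $x_0\leq m^2\leq A_k(m)$ and $x_{i+1}\leq2x_if_k(x_i)\leq A_{k-1}^{\circ2}(x_i)$. Hence
\[f_{k+1}(m)\leq A_{k-1}^{\circ(2m+2)}(A_k(m))=A_k(3m+2).\]
It follows that $2mf_{k+1}(m)\leq A_k(4m+2)\leq A_k(A_k(m))$, which is \eqref{eq:hyp} for $k+1$.
\end{proof}

\begin{theorem}\label{theorem:cover}
If $d\geq2$, there is $C$ such that for every $t$, the semigroup $\gen{\cM}$ is covered by at most $F_{d+1}(Ct)$ balls of total radius at most $2^{-t}$. For $d\geq4$ one can take $C=8K^2$.
\end{theorem}
\begin{proof}
Let $s=t+K$ and $m=Ks\leq2K^2t$. By Lemma~\ref{lemma:split}, every element of $\gen{\cM}$ is within $2^{-s}$ of $\cU$ or lies in $\cT_{d-1}^m$. Lemma~\ref{lemma:cover} now gives a cover by at most $K+2^{f_{d-1}(m)}$ balls, of total radius at most $|\cU|2^{-s}+2^{-m}\leq K2^{-s}\leq2^{-t}$.

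For $d=2$ and $d=3$, the formula for $f_1$ and the bound on $f_2$ show that the number of balls is at most $F_{d+1}(Ct)$ when $C$ is large. For $d\geq4$ we have $2^{A_{d-2}(x)}\leq A_{d-2}(x+1)$. By Lemma~\ref{lemma:growth}, the number of balls is then at most $K+A_{d-2}(3m+3)\leq A_{d-2}(4m)\leq F_{d+1}(8K^2t)$.
\end{proof}

\begin{corollary}\label{corollary:gap}
If $d\geq2$, then Theorem~\ref{theorem:main}(1) holds for $\cM$ with $F_{d+1}$ in place of $F_n$.
\end{corollary}
\begin{proof}
Let the matrices be $n\times n$, and apply Theorem~\ref{theorem:cover} with $t'=t+\lceil2\log n\rceil+2$. Each entry is a $1$-Lipschitz function of the matrix. So $\Ent(\cM)$ is covered by $B\leq n^2F_{d+1}(Ct')$ closed intervals of total length at most $2^{-t-1}$. Removing them from an interval of length $2^{-t}$ leaves at most $B+1$ pieces, one of which has length at least $2^{-t-1}/(B+1)$. Since $F_{d+1}(x+1)\geq2F_{d+1}(x)$, the extra factors are absorbed by increasing $C$.
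\end{proof}

\begin{theorem}\label{theorem:limit}
The sets $\clos\gen{\cM}$ and $\clos\Ent(\cM)$ are countable, and have rank at most $\omega^{d-1}$.
\end{theorem}
\begin{proof}
We show by induction on $k\geq1$ that $Y_k=\clos\cT_k$ is countable and $Y_k^{(\omega^{k-1})}\subseteq\cU$. As $\cU$ is finite, this bounds the rank of $Y_k$ by $\omega^{k-1}$. Put $Y_0=\cT_0$. By Lemma~\ref{lemma:split} and compactness, for every $s$,
\[\{W\in Y_k:\dist(W,\cU)>2^{-s}\}\subseteq Y_{k-1}^{Ks}.\]
The right side is a continuous image of a Cartesian power of $Y_{k-1}$. It is finite if $k=1$, and otherwise countable of rank at most $\omega^{k-2}\cdot Ks$. In both cases its rank is less than $\omega^{k-1}$. The sets on the left are open in $Y_k$ and their union is $Y_k\setminus\cU$, which completes the induction. Finally, $\clos\gen{\cM}\subseteq Y_d$, and $\clos\Ent(\cM)$ is a finite union of continuous images of $\clos\gen{\cM}$.
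\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:dichotomy}]
The first assertion follows from Proposition~\ref{prop:skeleton}, Corollary~\ref{corollary:gap} and Theorem~\ref{theorem:limit} with $d=n$.

For the second, let $W\in\gen{\cM}$ violate the eigenvalue condition, and let $\zeta_1,\ldots,\zeta_h$ be its distinct eigenvalues of modulus one. As the powers of $W$ are bounded, $W^j=\sum_l\zeta_l^jP_l+o(1)$, where the $P_l$ are the spectral projections. The limit points of the sequence $(\zeta_1^j,\ldots,\zeta_h^j)$ form an infinite closed subgroup of a torus, which contains a circle. The map $z\mapsto\sum_lz_lP_l$ embeds this circle in $\clos\gen{\cM}$. Some entry is nonconstant on the image, so $\clos\Ent(\cM)$ contains an interval.
\end{proof}

\section{Doubly Stochastic Matrices}\label{section:ds}

\subsection{The Skeleton of Doubly Stochastic Matrices}

For doubly stochastic matrices the skeleton can be described directly. This gives explicit constants, which we need when the dimension grows.

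\begin{lemma}\label{lemma:ds}
Let $\cM\subset\cD_n$ be finite, with all positive entries at least $\mu$. Then the elements of $\gen{\cM}$ are contractions of defect at most $n-1$, and we have $|\cU|\leq2^{n^2}$ and $\eta\geq\mu/(2n^4)$.
\end{lemma}
\begin{proof}
For $W\in\cD_n$ and any $x$, expanding the squares gives
\[\Delta:=|x|^2-|Wx|^2=\sum_{i,j}W[i,j]\bigl(x[j]-(Wx)[i]\bigr)^2\geq0.\]
Consider the bipartite graph that joins row $i$ to column $j$ when $W[i,j]>0$. By the identity, $E(W)$ consists of the vectors that are constant on the columns of each component. In particular $\delta(W)\leq n-1$. A component with rows $X$ and columns $Y$ has $|X|=|Y|$. The matrix $\widehat W$ equals $1/|X|$ on each such $X\times Y$, and is zero elsewhere. So $\widehat W$ is doubly stochastic and is determined by the graph, which gives $|\cU|\leq2^{n^2}$.

Suppose the positive entries of $W$ are at least $\nu$. If columns $j$ and $j'$ are in the same component, Cauchy--Schwarz along a path between them gives $(x[j]-x[j'])^2\leq2n\Delta/\nu$. Hence $\dist(x,E(W))^2\leq2n^2\Delta/\nu$, that is, $\gamma(W)\geq\nu/(2n^2)$. On $\cM\cup\cU^2$ we can take $\nu=\mu/n^2$.
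\end{proof}

With $d=n-1$, Corollary~\ref{corollary:gap} now proves Theorem~\ref{theorem:main}(1), and Theorem~\ref{theorem:limit} proves the upper bound in Theorem~\ref{theorem:rank}.

\subsection{Generators with the Smallest Gaps}\label{section:lower}

For $1\leq k\leq n$, let $J_k\in\cD_n$ average the first $k$ coordinates and fix the others. For $k\geq2$ let
\[Q_k(x)=xJ_{k-1}+(1-x)J_k.\]
Since the $J_k$ are idempotent and $J_kJ_{k-1}=J_{k-1}J_k=J_k$, we have $Q_k(x)Q_k(y)=Q_k(xy)$.

In this subsection, $\cM\subset\cD_n$ is a finite set that contains $Q_2(1/2)$ and generators of $S_n$. For $2\leq k\leq n$ define
\[X_k=\{x\in[0,1]:Q_k(x)\in\clos\gen{\cM}\}.\]
This set is compact and closed under multiplication. It is countable by Theorem~\ref{theorem:limit}. The last diagonal entry of $Q_n(x)$ shows that
\begin{equation}\label{eq:entry}
\tfrac1n+\left(1-\tfrac1n\right)X_n\subseteq\clos\Ent(\cM).
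\end{equation}

\begin{lemma}\label{lemma:lift}
Each $X_k$ contains $0$, $1$ and a number in $[1/2,3/4]$. For $k<n$ we have
\[k^{-2}+(1-k^{-2})X_k\subseteq X_{k+1}.\]
\end{lemma}
\begin{proof}
If $W\in\cD_n$ acts only on the first $k$ coordinates, then
\begin{equation}\label{eq:sandwich}
J_{k-1}WJ_{k-1}=Q_k(x),\qquad\text{where}\quad1-x=\frac{k}{k-1}(1-W[k,k]).
\end{equation}
Indeed, both sides are invariant under permuting the first $k-1$ rows, and under permuting the first $k-1$ columns. Both have all row and column sums equal to one, and they have the same $(k,k)$ entry.

Suppose $J_{k-1}\in\clos\gen{\cM}$, which is true for $J_1=I$. Then $1\in X_k$. Apply \eqref{eq:sandwich} to the copy of $Q_2(1/2)$ acting on coordinates $k-1$ and $k$, whose $(k,k)$ entry is $3/4$. This shows that $X_k$ contains $1-\frac{k}{4(k-1)}\in[1/2,3/4]$. Taking powers gives $0\in X_k$, that is, $J_k\in\clos\gen{\cM}$. The first claim follows by induction.

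For the second, let $x\in X_k$ and let $\tau$ exchange coordinates $k$ and $k+1$. By \eqref{eq:sandwich} with $k+1$ in place of $k$, we have $J_k\tau Q_k(x)\tau J_k=Q_{k+1}(x')$, where
\[1-x'=\frac{k+1}{k}\cdot\frac{k-1}{k}(1-x)=(1-k^{-2})(1-x).\qedhere\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{theorem:rank}]
By \eqref{eq:entry}, it suffices to show that $0\in X_k^{(\omega^{k-2})}$ for $2\leq k\leq n$. For $k=2$ this holds because $X_2$ contains the powers of $1/2$. Assume it for $k<n$, and write $\xi=\omega^{k-2}$, $a=k^{-2}$ and $X=X_{k+1}$. Lemma~\ref{lemma:lift} gives $a\in X^{(\xi)}$.

Multiplication by a nonzero $z\in X$ embeds $X$ in itself, so $az\in X^{(\xi)}$. Letting $z$ tend to $0$ shows the same for $z=0$. Thus multiplication by $a$ embeds $X$ in $X^{(\xi)}$ and fixes $0$. Consequently $0\in X^{(\zeta)}$ implies $0\in X^{(\xi+\zeta)}$. So $0\in X^{(\xi\cdot r)}$ for every finite $r$, and therefore $0\in X^{(\xi\cdot\omega)}$.
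\end{proof}

To measure the gaps of $X_k$, let $\lfloor y\rfloor_k=\max(X_k\cap[0,y])$. For $u\in[0,1]$ and real $s\geq0$, define
\[g_k(u)=\sup_{0\leq y\leq u}\bigl(y-\lfloor y\rfloor_k\bigr),\qquad p_k(s)=-\log g_k(2^{-s}).\]
Both functions are nondecreasing, and $p_k$ is finite because $X_k$ is countable. The powers of a number in $X_k\cap[1/2,3/4]$ show that $g_k(u)\leq u/2$, so $p_k(s)\geq s+1$. Put $\beta=\lceil2\log n\rceil$.

\begin{lemma}\label{lemma:greedy}
For $2\leq k<n$ and $s\geq0$, we have $p_{k+1}(s)\geq s-\beta+p_k^{\circ\lceil s/\beta\rceil}(0)$.
\end{lemma}
\begin{proof}
Let $a=k^{-2}\geq2^{-\beta}$ and $b=k^2-1\leq2^\beta$. Given $0<y\leq2^{-s}$, let $r$ be the least integer with $a^r\leq y$. Then $r\geq\lceil s/\beta\rceil$, and $y=a^r(1+bu_0)$ for some $u_0\in[0,1)$. For $i=1,\ldots,r$ define
\[x_i=\lfloor u_{i-1}\rfloor_k,\qquad u_i=\frac{u_{i-1}-x_i}{1+bx_i}.\]
Then $0\leq u_i\leq g_k(u_{i-1})$ and $1+bu_{i-1}=(1+bx_i)(1+bu_i)$. By Lemma~\ref{lemma:lift}, each $a(1+bx_i)=a+(1-a)x_i$ lies in $X_{k+1}$, and so does their product $z$. Since $y=z(1+bu_r)$,
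\[0\leq y-z\leq ybu_r\leq2^{\beta-s}g_k^{\circ\lceil s/\beta\rceil}(1).\]
Take the supremum over $y$, and then take logarithms.
\end{proof}

\begin{lemma}\label{lemma:ackermann}
Let $L=6\beta^3$. For $4\leq k\leq n$ and every integer $r\geq1$, we have $p_k(Lr)\geq L\,A_{k-3}(r)$.
\end{lemma}
\begin{proof}
For $3\leq k\leq n$ and $s\geq2\beta^2$, Lemma~\ref{lemma:greedy} and $p_{k-1}^{\circ j}(0)\geq j$ give
\[p_k(s)\geq s-\beta+s/\beta\geq\left(1+\tfrac1{2\beta}\right)s.\]
So the iterates of $p_k$ starting at $0$ reach $2\beta^2$ within $2\beta^2$ steps, and from then on they at least double every $2\beta$ steps. As $\beta\geq4$, we have $2\beta^22^\beta\geq L$, and hence
\begin{equation}\label{eq:warm}
p_k^{\circ(4\beta^2+2\beta r)}(0)\geq L2^r\qquad(k\geq3,\ r\geq0).
\end{equation}
For $r\geq1$, Lemma~\ref{lemma:greedy} gives $p_{k+1}(Lr)\geq p_k^{\circ6\beta^2r}(0)$, and $6\beta^2r\geq4\beta^2+2\beta r$. So \eqref{eq:warm} proves the lemma for $p_4$. If the lemma holds for $p_k$, then \eqref{eq:warm} with $r=0$ gives
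\[p_{k+1}(Lr)\geq p_k^{\circ r}\bigl(p_k^{\circ4\beta^2}(0)\bigr)\geq p_k^{\circ r}(L)\geq L\,A_{k-3}^{\circ r}(1)=L\,A_{k-2}(r).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}(2)]
Let $\cM$ consist of $Q_2(1/2)$, $Q_2(1/3)$ and two generators of $S_n$. By \eqref{eq:entry}, every gap in $[\frac1n,\frac1n+2^{-s-1}]$ has length at most $g_n(2^{-s})=2^{-p_n(s)}$. It therefore suffices to find $C$ with $p_n(Ct)\geq\log F_n(t)$ for all $t$. For $n\geq5$ this follows from Lemma~\ref{lemma:ackermann}.

For $n=3$ and $n=4$, note that $X_2$ contains the numbers $1/N_i$ from Theorem~\ref{theorem:tij}. If $1/N_{i+1}\leq y<1/N_i$, then $N_i\geq N_{i+1}/2\geq1/(2y)$, and for small $y$,
\[y-\lfloor y\rfloor_2\leq y\,(1-N_i/N_{i+1})\leq y\,(\log N_i)^{-c}.\]
Hence, as $s\to\infty$,
\begin{equation}\label{eq:two}
p_2(s)\geq s+\Omega(\log s).
\end{equation}
A sequence $z_r\to\infty$ with $z_{r+1}\geq z_r+\Omega(\log z_r)$ grows at least linearly, so summing its increments gives $z_r=\Omega(r\log r)$. Apply this to $z_r=p_2^{\circ r}(0)$. Lemma~\ref{lemma:greedy} then gives $p_3(s)=\Omega(s\log s)$. Now the same observation applies to $z_r=\log p_3^{\circ r}(0)$, and Lemma~\ref{lemma:greedy} gives $p_4(s)\geq2^{\Omega(s\log s)}$. For large $C$ we conclude that $p_3(Ct)\geq t\log t$ and $p_4(Ct)\geq t^t$ for all $t$.
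\end{proof}

When $n=2$, every finite $\cM\subset\cD_2$ has $\gen{\cM}\subseteq\cT_1$. Lemma~\ref{lemma:base} with $s=O(t)$ then gives a gap of length $2^{-t}t^{-O(1)}$ in every interval of length $2^{-t}$, for $t\geq2$. By \eqref{eq:two}, a power of $t$ is necessary.

\subsection{From Matrices to Circuits}

\begin{proof}[Proof of Theorem~\ref{theorem:circuit}(1)]
Let $W=M_h\cdots M_1$ compute $V$ cleanly, where each $M_i$ applies one gate. Let $\mathbf1_X$ be the indicator vector of $X=\{0,1\}^\ell0^{m-\ell}$. Each vector $x_i=M_i\cdots M_1\mathbf1_X$ has entries in $[0,1]$ that sum to $|X|$. Since $x_h$ is supported on $X$, it equals $\mathbf1_X$. The norms $|x_i|$ are nonincreasing, so $|x_i|^2=|X|$ for all $i$. This forces $x_i=\mathbf1_{Y_i}$ for a set $Y_i$ of size $2^\ell$.

Thus $M_i$ maps $Y_{i-1}$ into $Y_i$ with probability one, and its submatrix on $Y_i\times Y_{i-1}$ is doubly stochastic. The matrix $V$ is the product of these submatrices, with each $Y_i$ in lexicographic order. Their entries are zero or entries of gates in $G$, so they belong to a finite subset of $\cD_{2^\ell}$ that does not depend on $m$. Nowhere density follows from Theorem~\ref{theorem:limit}.
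\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{theorem:circuit}(2)]
Suppose $m$ bits suffice, and let $n=2^m$. By adding $O(1)$ idle bits, we may assume that $n$ is large in terms of $G$, $u$ and $v$. Let $\cM\subset\cD_n$ consist of the $m^{O(1)}$ one-gate circuits. Their positive entries are bounded below independently of $m$, so Lemma~\ref{lemma:ds} and \eqref{eq:constants} give $K\leq2^{O(n^2)}$.

The acceptance probability is a $\sqrt n$-Lipschitz function of the matrix. By Theorem~\ref{theorem:cover} with $t=n$, all acceptance probabilities lie in $B\leq A_{n-3}(8K^2n)$ intervals of total length at most $2\sqrt n\,2^{-n}\leq(v-u)/2$. They miss a subinterval of $[u,v]$ of length $(v-u)/(2B+2)$, so
\[1/\varepsilon\leq\frac{4(B+1)}{v-u}\leq A_n\bigl(2^{O(n^2)}\bigr).\]
For $j\geq1$ we have $A_{j+2}(3)=A_{j+1}(4)=A_j(A_{j+1}(3))\geq2^{A_{j+1}(3)}$. So $A_{n+1}(3)$ is at least a tower of $n$ twos, and for large $n$ we get $1/\varepsilon\leq A_n(A_{n+1}(3))=A_{n+2}(3)$. Hence $\alpha(1/\varepsilon)\leq2^m+2$.
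\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{theorem:circuit}(2)]
Let $H\in G$ be a gate that is not a permutation, padded with idle bits so that it acts on $b\geq3$ bits. By Theorem~\ref{theorem:even}, all even permutations are circuits. We proceed in three steps.

First, the matrix $J\in\cD_{2^b}$ with all entries $2^{-b}$ is a limit of $b$-bit circuits. Let $W$ be a $b$-bit circuit of maximum defect. By the proof of Lemma~\ref{lemma:ds}, there are two distinct coordinates on which every vector of $E(H)$ takes equal values. If $E(W)$ contained a nonconstant vector $x$, then $Wx$ would be nonconstant, because $W$ is injective on $E(W)$ and fixes the constants. Some even permutation $P$ would then give $PWx\notin E(H)$, and $HPW$ would have larger defect than $W$. So $E(W)$ consists of the constants, $\widehat W=J$, and $W^i-J=(W-J)^i$ tends to zero.

Second, let $n$ be a large power of two, $N=4n$ and $m=b+\log N$. Group the $m$-bit strings into $N$ \textit{cells} of size $2^b$ according to their first $m-b$ bits. Let $Q\in\cD_N$ have all entries in $\frac14\mathbb Z$. There is a permutation $P$ that moves exactly $2^bQ[i,j]$ strings from cell $j$ to cell $i$, for all $i$ and $j$. We can make $P$ even by composing it, if necessary, with a transposition inside a cell. Then $(I\otimes J)P(I\otimes J)=Q\otimes J$. It follows that $Q\otimes J$ is a limit of circuits for every $Q\in\clos\gen{S_N,Q_2(1/2)}$.

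Third, define $X_n$ and $p_n$ as in Section~\ref{section:lower}, using only $S_n$ and $Q_2(1/2)$. By the second step, limits of circuits can act on the distribution over cells as follows.
\begin{itemize}
\item Use $J_2$ to split the initial unit mass into two halves.
\item Apply $Q_n(x)$, with $x\in X_n$, to one half and $n-1$ empty cells. This produces a cell of mass $\frac1{2n}+\frac{n-1}{2n}x$.
\item Halve the other half repeatedly, to get $n$ cells of masses $2^{-2},2^{-3},\ldots,2^{-n},2^{-n}$.
\item Move any chosen subset of these $2n$ cells to cells with first bit $1$, and the rest to cells with first bit $0$.
\end{itemize}
Hence every number $\frac1{2n}+i2^{-n}+\frac{n-1}{2n}x$, with $0\leq i\leq2^{n-1}$ an integer and $x\in X_n$, is a limit of acceptance probabilities. Every $y\in[\frac1{2n},\frac12]$ has this form with some real $z\in[0,2^{2-n}]$ in place of $x$. Taking $x=\lfloor z\rfloor_n$ approximates $y$ within $2^{-p_n(n-2)}$. A final NOT gate does the same for $[\frac12,1-\frac1{2n}]$.

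For large $n$ these two intervals cover $[u,v]$, and $n-2\geq3L$ because $L=O(\log^3n)$. By Lemma~\ref{lemma:ackermann} the error is then at most $2^{-A_{n-3}(3)}$, which is strictly less than $\varepsilon$ once $n\geq\alpha(1/\varepsilon)+3$. The least power of two meeting these requirements gives $m\leq\log\alpha(1/\varepsilon)+O(1)$.
\end{proof}

\end{document}
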